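\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{mytheorems}{9pt}{6pt}{\itshape}{0pt}{\scshape}{.}{ }{}
\newtheoremstyle{myremarks}{6pt}{3pt}{\normalfont}{0pt}{\itshape}{.}{ }{}
\theoremstyle{mytheorems}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{myremarks}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\aut{aut}
\DeclareMathOperator\Cok{Cok}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\len{len}
\DeclareMathOperator\val{val}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\wt{wt}
\newcommand\Fq{\mathbb F_q}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
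\newcommand\cS{\mathcal S}
\newcommand\bA{\mathbb A}
\newcommand\bO{\mathbb O}
\newcommand\fo{\mathfrak o}
\newcommand\fn{\mathfrak n}
\newcommand\fm{\mathfrak m}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue1truecm
\centerline{\Large The Joint Distribution of Cokernels}
\medskip\centerline{\Large via Tableaux on Trees}
\bigskip\medskip

\centerline{\parbox{10cm}{\footnotesize
{\it Abstract.}
We determine the joint distribution of the cokernels of $A-a_1,\ldots,A-a_m$
for a Haar random $p$-adic matrix $A$ of any size and for any number of shifts.
The shifts may be replaced by polynomials which define discrete valuation rings.
Each probability is a finite sum over trees labelled by partitions, and each summand
is a product of explicit factors attached to the vertices and the edges.
For shifts which are congruent modulo $p$, the result is a polynomial in $1/p$
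which depends on the shifts only through their mutual distances.
The formula also decides which tuples of cokernels occur.
This solves a problem of Jung and Lee; the inequalities which they conjectured
fail for five or more shifts.}}
\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC 2020:} 15B52, 05E05, 11S80, 20K01}

\bigskip

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and residue
field $\Fq$, for example the ring of $p$-adic integers. Let $g_1,\ldots,g_m\in R[x]$
be distinct monic polynomials such that each $R_i=R[x]/(g_i)$ is a discrete valuation
ring. The main example is $g_i=x-a_i$. A matrix $A\in M_N(R)$ gives rise to the
$R_i$-modules
$$\Cok g_i(A)\;=\;R^N/g_i(A)R^N\qquad(1\leq i\leq m).$$
We ask for their joint distribution when $A$ is chosen according to Haar measure.

\smallskip
For a single shift the answer is due to Friedman and Washington \cite{fw}.
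If the $g_i$ have distinct irreducible reductions modulo $\pi$, the cokernels become
independent as $N\to\infty$. This was conjectured in \cite{ch1} and proved for
$R=\mathbb Z_p$ by Lee \cite{lee1}; see also \cite{ck}.
For congruent polynomials the cokernels are correlated.
Lee computed the limit for the pair $A$, $A+p$ in \cite{lee2}.
Cheong and Yu found the limit law of the $\mathbb Z_p[x]$-module
$\Cok(g_1\cdots g_m)(A)$ \cite{cy}, but to extract the joint distribution from it
one has to sum over modules for which no classification is available.

\smallskip
Jung and Lee proved that the limit exists for any number of shifts, and left its
value open \cite{jl}. As an easier question they asked which tuples of modules occur
at all \cite[Problem~1.6]{jl}. They answered it for at most four shifts $px_i$ with
the $x_i$ distinct modulo $p$, and proposed a system of inequalities for more such
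shifts \cite[Conjecture~1.9]{jl}.

\smallskip
We answer both questions. Until (\ref{sub-remarks}), where the general case is
deduced, we assume that every $g_i$ reduces to a power of $x$.
Thus $g_i=x-a_i$ with $a_i\in\pi R$, or $g_i$ is an Eisenstein polynomial.
All the cokernels then have the same minimal number $n$ of generators.
We leave out the trivial case $n=0$.

\smallskip
The valuations of the resultants of the $g_i$ define a finite tree with legs
$1,\ldots,m$. A {\it tableau\/} $\Pi$ is a subdivision of this tree with a partition
$\mu^v$ at each vertex $v$, subject to linear inequalities between neighbours.
Its {\it type\/} is the list of the partitions at the legs.
A {\it framed\/} tableau has one more leg, numbered $0$, which records the
Jordan type of the nilpotent part of $A$ modulo $\pi$. The weight of a tableau is
$$\wt(\Pi)\;=\;q^{\varepsilon(\Pi)}\prod_{\text{vertices }v}\frac{h_v}{\aut(\mu^v)}
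  \;\prod_{\text{edges }vw}\aut(\mu^v+\mu^w).$$
Here $\aut(\mu)$ is the number of automorphisms of a module of type $\mu$,
the exponent $\varepsilon(\Pi)$ is quadratic in the labels, and $h_v$ is a coefficient in
a product of Hall--Littlewood polynomials and rational functions.
The definitions are in (\ref{sub-tree})--(\ref{sub-weight}).
Put $\varphi_k=\prod_{j=1}^k(1-q^{-j})$.

\begin{theorem}\label{thm-law}
Let $\nu^1,\ldots,\nu^m$ be partitions with $n$ positive parts each, and let
$A\in M_N(R)$ be Haar distributed. The probability that $\Cok g_i(A)$ has type $\nu^i$
for all $i$ equals
$$\varphi_N\sum_\Pi\wt(\Pi),$$
where $\Pi$ runs over the framed tableaux of type $(\nu^0,\nu^1,\ldots,\nu^m)$
with $|\nu^0|\leq N$. As $N\to\infty$ it tends to
$\varphi_\infty\sum_\Pi\wt(\Pi)$, where now $\Pi$ runs over the unframed tableaux of type
$(\nu^1,\ldots,\nu^m)$. Both sums are finite.
\end{theorem}

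\begin{corollary}\label{cor-poly}
For each $N$ this probability is a polynomial in $1/q$ with integer coefficients.
The polynomial depends only on $N$, the $\nu^i$, the degrees of the $g_i$, and the
valuations of their resultants.
\end{corollary}

In particular, neither the characteristic of $R$ nor the cross ratios of the shifts
(beyond their valuations) matter. The weights are non-negative, and we can say
exactly when they vanish. Call a vertex $v$ {\it exceptional\/} if $q+1$ edges and legs
meet at $v$ and the vector $\delta^v$ defined in (\ref{sub-tableaux}) has sum one.

\begin{theorem}\label{thm-support}
A tableau has positive weight if and only if it has no exceptional vertex.
Hence there is a square matrix $A$ with $\Cok g_i(A)$ of type $\nu^i$ for all $i$
if and only if there is a tableau of type $(\nu^1,\ldots,\nu^m)$ without exceptional
vertices. There is one of size $N$ if and only if there is such a framed tableau
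with $|\nu^0|\leq N$.
\end{theorem}

Cokernels with free summands are covered in (\ref{sub-remarks}).
In (\ref{sub-examples}), a tableau with two vertices shows that the conjecture of
Jung and Lee fails for $5\leq m\leq p$.

\smallskip
For the proof we replace $x-A$ by a random matrix over $R[[x]]$, and blow up
$\Spec R[[x]]$ until the matrix has a Smith normal form at all relevant points.
Two of our tools come from the work of Kapranov.
One is the evaluation of Eisenstein series on the projective line by
Hall--Littlewood polynomials. The other is the idea that modifications of a bundle
along a curve in a surface are governed by the Gindikin--Karpelevich formula
\cite{kap1,kap2}. A polynomiality theorem of a similar kind, for lattices on plane curve
singularities, has been obtained by Oblomkov with different methods \cite{ob}.

\bigskip
The paper has four sections.

\smallskip
Section~\ref{sec-tableaux} introduces tableaux and attaches one to each matrix over
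$R[[x]]$. Theorem~\ref{thm-volume} states that the matrices with tableau $\Pi$ have
measure $\varphi_n^2\wt(\Pi)$.

\smallskip
In Section~\ref{sec-leading} we count the matrices with given leading terms along the
exceptional curves. This factors the measure over the tree.

\smallskip
The factor at a vertex is computed in Section~\ref{sec-vertex}, which completes the
proof of Theorem~\ref{thm-volume}.

\smallskip
In Section~\ref{sec-cokernels} we return to the matrix $A$, prove the results stated
above, and give examples.

\smallskip
We use \cite{mac} for Hall--Littlewood polynomials, and \cite{lipman} and
\cite[Chapter~9]{liu} for blow-ups and intersection numbers on regular surfaces.

\section{Tableaux on trees}\label{sec-tableaux}

Throughout, $S=R[[x]]$, with maximal ideal $\fm$.

\begin{notation}
A {\it partition\/} is a weakly {\it increasing\/} $n$-tuple $\mu$ of non-negative
integers. Its {\it blocks\/} are the sets $\{j:\mu_j=r\}$, of size $n_r$.
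A matrix over a discrete valuation ring has {\it type\/} $\mu$ if its elementary divisors
have valuations $\mu_1,\ldots,\mu_n$. For $\lambda\in\mathbb Z^n$ put
$|\lambda|=\sum\lambda_j$ and $\|\lambda\|=\sum(n-j)\lambda_j$. If $\mu_1>0$, then by
\cite[II, (1.6)]{mac},
\begin{equation}\label{eq-aut}
\aut(\mu)\;=\;\#\Aut\Big(\bigoplus_j R/\pi^{\mu_j}\Big)
\;=\;q^{|\mu|+2\|\mu\|}\prod_r\varphi_{n_r}.
\end{equation}
\end{notation}

\subsection{The contact tree}\label{sub-tree}

Put $g_0=\pi$. The elements $g_0,\ldots,g_m$ define regular curves $C_0,\ldots,C_m$ in
$\Spec S$. Let $c_{ij}=\len S/(g_i,g_j)$. So $c_{0i}=\deg g_i$, and for $i,j\geq1$ the
number $c_{ij}$ is the valuation of the resultant. The condition $c_{ij}\geq k$ says that
$C_i$ and $C_j$ share their first $k$ infinitely near points, so it is an equivalence
relation on $\{0,\ldots,m\}$.

\begin{definition}
The vertices of the {\it contact tree\/} $\Gamma_0$ are the pairs $(J,k)$, where $k\geq1$
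and $J$ is a class of this relation with at least two elements.
An edge joins $(J,k)$ to each of its {\it children\/} $(J',k+1)$, $J'\subset J$.
The {\it index\/} $b_v$ of a vertex is one plus the number of its children.
For $1\leq i\leq m$, and in the framed case also for $i=0$, a {\it leg\/} numbered $i$ is
attached to the vertex $(J,k)$ with $i\in J$ and $k$ maximal.

To {\it subdivide\/} an edge or a leg means to insert in it a new vertex of index one,
and to raise the index of each adjacent vertex by one. A subdivided leg passes to the
new vertex. A {\it subdivision\/} $\Gamma$ of $\Gamma_0$ is the result of finitely many such
steps; their order is not recorded. We write $s_v$ for the number of edges and legs at $v$.
\end{definition}

If $g_i=x-a_i$ and the $a_i$ are distinct modulo $\pi^2$, then $\Gamma_0$ has a single
vertex.

\subsection{Tableaux}\label{sub-tableaux}

Given a partition $\mu^v$ for each vertex of $\Gamma$, put
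$$\delta^v\;=\;b_v\mu^v-\sum_{w\sim v}\mu^w\;\in\;\mathbb Z^n,$$
where the sum is over the vertices adjacent to $v$.

\begin{definition}
A {\it tableau\/} $\Pi$ consists of a subdivision $\Gamma$ and partitions $\mu^v$ with
positive parts such that
\begin{itemize}
\item[(i)] $\delta^v_1+\cdots+\delta^v_j\geq0$ for all $v$ and $1\leq j\leq n$;
\item[(ii)] $\delta^v\neq0$ for each inserted vertex of index one.
\end{itemize}
Its {\it type\/} is $(\nu^i)$, where $\nu^i$ is the label of the vertex carrying the leg $i$.
\end{definition}

The proof of the following lemma is also a procedure for listing tableaux.

\begin{lemma}\label{lem-finite}
There are only finitely many tableaux of a given type.
\end{lemma}

\begin{proof}
Removing an inserted vertex $u$ of index one adds $\delta^u$ to $\delta^v$ for each
neighbour $v$, so the result is again a tableau. If $u$ carries a leg, the label at this
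leg drops by $\delta^u$. Thus every tableau is built from one on $\Gamma_0$ by inserting
vertices $u$ with $\delta^u\neq0$.

On $\Gamma_0$ the labels at the legs are bounded by the type, and the others are bounded
because (i) gives $|\mu^w|\leq b_v|\mu^v|$ for $w\sim v$.
Write $[\delta]$ for the sum of all partial sums of $\delta$.
Subdividing a leg raises $[\nu^i]$ and preserves $\sum_v[\delta^v]$.
Subdividing an edge lowers $\sum_v[\delta^v]$. This bounds both the number of steps
and the choices of $\delta^u$.
\end{proof}

\subsection{The weight of a tableau}\label{sub-weight}

We work with power series in $z_1/z_2$, \dots, $z_{n-1}/z_n$, $z_n$, with all monomials
inverted, and denote the coefficient of $z^\lambda$ by $[z^\lambda]$. Put
$$\Delta\;=\;\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j},$$
and let $\Delta_\mu$ be the same product over the pairs $i<j$ with $\mu_i=\mu_j$.
If $\lambda\in\mathbb Z^n$ is weakly increasing on each block of $\mu$, let
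$P^\mu_\lambda(z;t)$ be the product, over the blocks, of the Hall--Littlewood (Laurent)
polynomials in the variables of the block, indexed by the entries of $\lambda$ in the block.

For a vertex $v$ write $\mu=\mu^v$ and $\zeta(u)=(1-u)^{s_v-1}/(1-qu)$. Define
$$h_v=[z^{b_v\mu}]\;\frac{\Delta^2}{\Delta_\mu}\;\prod_{j}\zeta(z_j)
 \prod_{\mu_i<\mu_j}\!\left(\frac{\zeta(z_i/z_j)}{\zeta(q^{-1}z_i/z_j)}\right)^{\!\mu_j-\mu_i-1}
 \prod_{w\sim v}P^\mu_{\mu^w}(z;q^{-1}).$$
This is a Laurent polynomial in $q$ with integer coefficients. Finally, put
$$\varepsilon(\Pi)\;=\;\sum_{\text{edges }vw}\big(|\mu^v|\,|\mu^w|-\|\mu^v+\mu^w\|\big)
   \;-\;\sum_v b_v\binom{|\mu^v|+1}2.$$
With this, $\wt(\Pi)$ is given by the formula in the introduction.

\subsection{The tableau of a matrix}

Blow up the closed point of $\Spec S$, and then every point through which two of the
curves $C_i$ still pass, until they are disjoint. The exceptional curves
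$E_v\cong\mathbb P^1_{\Fq}$ have dual graph $\Gamma_0$ and $E_v^2=-b_v$.
The curve $C_i$ meets $E=\sum E_v$ transversally, on the component carrying the leg $i$.
The nodes of $E$ and the points which correspond to legs are called {\it special}.
They are rational, and $s_v$ of them lie on $E_v$.

Subdividing corresponds to blowing up a special point. An inserted vertex of index one can
always be regarded as the last one inserted. So by induction, subdivisions $\Gamma$
correspond bijectively to the surfaces $X_\Gamma$ obtained in this way.

Let $\Phi\in M_n(S)$ with $\det\Phi\neq0$, and let $\mu^v$ be its type over the local ring
of $X_\Gamma$ at the generic point of $E_v$. Put $D_j=\sum_v\mu^v_jE_v$.
For a closed point $P$ let $S_P$ be the completed local ring, and let $t_j\in S_P$ be an
equation of $D_j$. We call $\Phi$ {\it diagonal at\/} $P$ if it is equivalent over $S_P$ to
$\diag(t_1,\ldots,t_n)$.

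\begin{definition}
For a tableau $\Pi$, let $\Omega(\Pi)$ be the set of all $\Phi\in M_n(S)$ which have type
$\mu^v$ along each $E_v$ and are diagonal at all special points of $X_\Gamma$.
\end{definition}

\begin{proposition}\label{prop-strata}
The set of all $\Phi\in M_n(S)$ which have type $\nu^i$ modulo $g_i$ for every leg $i$
is the disjoint union of the sets $\Omega(\Pi)$, where $\Pi$ has type $(\nu^i)$.
\end{proposition}

\begin{proof}
If $\Phi$ is diagonal at the point where $C_i$ meets $E_v$, then it has type $\mu^v$ modulo
$g_i$. So each $\Omega(\Pi)$ lies in the given set.

Let $\Phi$ be in this set, and let $I_j$ be its ideal of $j\times j$-minors.
At a special point, $I_jS_P\subset(t_1\cdots t_j)$. Equality holds for all $j$ if and only
if $\Phi$ is diagonal at $P$: some entry then generates $(t_1)$, we clear its row and column,
and we continue. Now blow up $P$, creating a vertex $u$. The $j$-th partial sum of
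$\delta^u$ is the order of the ideal $(t_1\cdots t_j)^{-1}I_jS_P$. Hence $\delta^u=0$ if and
only if $\Phi$ is diagonal at $P$. In that case $\Phi$ is also diagonal at the special points
above $P$.

Starting from $X_{\Gamma_0}$, keep blowing up the special points at which $\Phi$ is not
diagonal. By principalization and embedded resolution, the ideal
$I_1\cdots I_n\,g_0\cdots g_m$ defines a normal crossing divisor at all but finitely many
infinitely near points. At a special point where it does, each $I_j$ is generated by a monomial
in the equations of the two branches. The curve of a leg does not occur in this monomial,
since $\det\Phi$ does not vanish on it. So $\Phi$ is diagonal there, and the process stops.

The resulting labels satisfy (ii), and their parts are positive since $\Phi\in M_n(\fm)$.
They satisfy (i) because some $j\times j$-minor gives a non-zero section of
$\cO_{E_v}(-D_1-\cdots-D_j)$, and $D_j\cdot E_v=-\delta^v_j$.

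Conversely, suppose $\Phi\in\Omega(\Pi)$. If a point at which $\Phi$ is diagonal were blown up in
$X_\Gamma$, the last vertex inserted above it would violate (ii). So $X_\Gamma$ is the result
of the above process.
\end{proof}

\begin{theorem}\label{thm-volume}
The set $\Omega(\Pi)$ has Haar measure $\varphi_n^2\,\wt(\Pi)$.
\end{theorem}

The proof occupies the next two sections, in which $\Pi$ and $X=X_\Gamma$ are fixed.

\section{Leading terms}\label{sec-leading}

We sort the matrices in $\Omega(\Pi)$ by their leading terms along the curves $E_v$.
The matrices with given leading terms are counted by a product of local volumes.
The leading terms themselves can be chosen one vertex at a time.

\begin{notation}
For a ring $\Lambda$, the group $G(\Lambda)=\GL_n(\Lambda)^2$ acts on matrices by
$\Phi\mapsto a\Phi b^{-1}$. In each ring attached to $X$, let $\fn$ be the ideal of $E$,
and let $U(\Lambda)$ be the kernel of $G(\Lambda)\to G(\Lambda/\fn)$.
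We write $i\wedge j=\min\{i,j\}$.
\end{notation}

\subsection{Orbits and pivot coordinates}

Let $B$ be a discrete valuation ring with maximal ideal $\fn=(y)$ and residue field $F$,
and let $\Phi\in M_n(B)$ have type $\mu$. Let $V^{\geq r}$ and $W_{\leq r}$ be the images in
$F^n$ of $B^n\cap\Phi^{-1}(y^rB^n)$ and $B^n\cap y^{-r}\Phi(B^n)$. These two flags have
subquotients $V_r$, $W_r$ of dimension $n_r$, and $\Phi$ induces isomorphisms
$$d_r:\;V_r\longrightarrow W_r\otimes\fn^r/\fn^{r+1}.$$
The two flags together with the $d_r$ form the {\it leading term\/} $\sigma$ of $\Phi$.

The group $G(F)$ is transitive on the leading terms of type $\mu$. The leading term of
$y^\mu=\diag(y^{\mu_j})$ is fixed by the pairs $(a,b)$ with $a$ block upper triangular,
$b$ block lower triangular, and equal diagonal blocks. Each such pair lifts to the stabilizer
of $y^\mu$: lift $a_{ij}$ for $i\leq j$ and $b_{ij}$ for $i>j$, and solve
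$ay^\mu=y^\mu b$ for the other entries. Hence the matrices with a given leading term form one
$U(B)$-orbit. Over $\Fq$, the number of leading terms of type $\mu$ is
\begin{equation}\label{eq-ell}
\ell(\mu)\;=\;q^{n^2}\varphi_n^2\Big/\prod_r\varphi_{n_r}.
\end{equation}

\begin{lemma}\label{lem-pivot}
Let $\Lambda$ be a local domain with a proper ideal $\fn$, and let
$T=\diag(t_1,\ldots,t_n)$ with $t_1|t_2|\cdots|t_n\neq0$. The formula
$$\Phi_{ij}\;=\;\gamma_{ij}+\sum_{k<i\wedge j}\gamma_{ik}\gamma_{kj}/\gamma_{kk}$$
is a bijection from the matrices $\gamma$ with $\gamma_{ij}\in T_{ij}+t_{i\wedge j}\fn$ to the
orbit $U(\Lambda)T$. For an ideal $\mathfrak a$ we have $\gamma\equiv\gamma'$ modulo
$\mathfrak a$ if and only if $\Phi\equiv\Phi'$ modulo $\mathfrak a$, and then
$\Phi-\Phi'\equiv\gamma-\gamma'$ modulo $\fn\mathfrak a$.
\end{lemma}

\begin{proof}
Put $l_{ik}=\gamma_{ik}/\gamma_{kk}$ and $u_{kj}=\gamma_{kj}/\gamma_{kk}$ for $i,j>k$.
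The matrices $\Phi$ are exactly the products $lT'u$, where $l,u\equiv1$ modulo $\fn$ are
lower and upper unitriangular, and $T'$ is diagonal with $T'_{kk}\in t_k(1+\fn)$.
Every $aTb$ with $a,b\equiv1$ has this form. Indeed, write $a=la'$ with $a'$ upper triangular.
Then $a'T=Ta''$ with $a''\equiv1$. Write $a''b=b'u$ with $b'$ lower triangular, and move $b'$
to the left across $T$ in the same way.

If $\eta=\gamma-\gamma'$, the $k$-th summands for $\gamma$ and $\gamma'$ differ by
$\eta_{ik}u_{kj}+l'_{ik}\eta_{kj}-l'_{ik}\eta_{kk}u_{kj}$.
This gives the last congruence. By Nakayama's lemma, the entries of $\Phi-\Phi'$ and of
$\eta$ generate the same ideal.
\end{proof}

We call the $\gamma_{ij}$ {\it pivot coordinates}.

\subsection{Local volumes}\label{sub-local}

Let $P$ be a closed point of $E_v$, and let $y\in S_P$ be an equation of $E_v$.
Put $B=(S_P)_{(y)}$. Its residue field $F$ is a local field with ring of integers
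$\fo=S_P/(y)$. Fix a leading term $\sigma$ of type $\mu$ and an integer $k>\mu_n$.
Let $O\subset M_n(B/y^k)$ be the image of the corresponding orbit.

By Lemma~\ref{lem-pivot}, the fibres of the map from $O$ modulo $y^{j+1}$ to $O$ modulo $y^j$
are cosets of $y^j\Theta_j$, where
$$\Theta_j\;=\;\{\psi\in M_n(F)\;|\;\psi(V^{\geq j})\subset W_{\leq j-1}\}.$$
Give $\Theta_j$ the Haar measure for which $\Theta_j\cap M_n(\fo)$ has volume one.
Integration over one digit after the other defines a measure on $O$.
It is invariant under $U(B)$, which acts trivially on differences within a fibre,
and it is compatible with the action of $G(S_P)$.
If $O$ is the orbit of a diagonal matrix, Lemma~\ref{lem-pivot} shows that in pivot coordinates
it is the product of the Haar measures which give volume one to the groups
$y^{\mu_{i\wedge j}+1}S_P/y^kS_P$.

Let $f_\mu(\sigma)$ be the volume of the set $O\cap M_n(S_P/y^k)$ of {\it integral\/} points.
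It does not depend on $k$. Since $\GL_n(\fo)$ is transitive on flags, it depends only on the
elementary divisors of the $d_r$. We therefore regard $f_\mu$ as a function of $d=(d_r)$ on
$L(F)=\prod_r\GL_{n_r}(F)$ which is bi-invariant under $L(\fo)$.

If all $d_r$ are integral, then $f_\mu(d)>0$, because the set of integral points is open and
non-empty. If all $d_r$ are invertible over $\fo$, we may assume that $O$ is the orbit of
$y^\mu$. A point is then integral if and only if its pivot coordinates are.
So the integral points form one $U(S_P)$-orbit, they are diagonal at $P$, and $f_\mu(d)=1$.

\subsection{Counting by volumes}

Along $E_v$, the two flags of a leading term are flags of subbundles of $\cO_{E_v}^n$, and
$d_r$ is a rational isomorphism from $V_r$ to $W_r(rb_v)$. The spaces $y^j\Theta_j$ define
subbundles $\Theta_{v,j}$ of $M_n(\cO_{E_v}(jb_v))$.

Write $\fm\cO_X=\cO_X(-Z)$, and choose $Y=kZ=\sum k_vE_v$ with $k_v>\mu^v_n$ for all $v$.
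Then $H^0(\cO_Y)=S/\fm^k$ and $H^1(\cO_Y)=0$, and $\Omega(\Pi)$ is a union of cosets of
$M_n(\fm^k)$. Let $\cK$ be the product of the local rings at the generic points of $Y$, let
$\bO=\prod_P\widehat\cO_{Y,P}$, and let $\bA$ be the restricted product of the total quotient
rings of the $\widehat\cO_{Y,P}$. As $Y$ has no embedded points, $\cK\cap\bO=S/\fm^k$.

Fix a leading term $\sigma_v$ of type $\mu^v$ along each $E_v$. Let $O(\cK)$ and $O(\bA)$ be the
sets of matrices over $\cK$ and $\bA$ with these leading terms. We give $O(\bA)$ the product of
the measures from (\ref{sub-local}). At almost all points the $d_r$ are invertible, so this
product is defined and $U(\bA)$ acts transitively.

\begin{lemma}\label{lem-count}
If $\Omega'\subset O(\bA)$ is a Borel set which is stable under $U(\bO)$, then
$$\#\big(\Omega'\cap O(\cK)\big)\;=\;
  \vol(\Omega')\,\prod_v\prod_{0\leq j<k_v}q^{\chi(\Theta_{v,j})}.$$
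\end{lemma}

\begin{proof}
We first show that $U(\bA)=U(\bO)\,U(\cK)$. For this we construct divisors
$0=Y_0<Y_1<\cdots<Y$, one of them equal to $E$, such that each $Y_{s+1}-Y_s$ is a component
$E_v$ with $Y_s\cdot E_v\leq1$. Up to $E$, add one component at a time, keeping the support
connected. Suppose that $E\leq Y_s<Z$ and $\chi(\cO_{Y_s})=1$. The first exceptional curve
does not occur in $Z-Y_s$, and $Z$ is orthogonal to all the others. So
$Y_s\cdot(Z-Y_s)=-(Z-Y_s)^2>0$, and we can choose $E_v\leq Z-Y_s$ with $Y_s\cdot E_v>0$.
Since $H^1(\cO_X)=0$, we have $1\leq\chi(\cO_{Y_s+E_v})=2-Y_s\cdot E_v$. Thus
$Y_s\cdot E_v=1$, and we can continue until we reach $Z$. As $Z\cdot E_v\leq0$ for all $v$,
we may then repeat the chain, shifted by multiples of $Z$.

The ideals $\cO(-Y_s)$ with $Y_s\geq E$ define a central series of $U$. Its factors are sums of
line bundles $\mathcal L$ of degree at least $-1$ on projective lines. Since
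$H^1(\mathcal L)=0$, we have $\mathcal L(\bA)=\mathcal L(\bO)+\mathcal L(\cK)$, and the claim
follows. The same series shows that $U(\cK)$ is discrete and cocompact in the nilpotent
group $U(\bA)$.

For any Borel set $\Omega'$ put
$$\rho(\Omega')\;=\;\int_{U(\bA)/U(\cK)}\#\big(\Omega'\cap u\,O(\cK)\big)\,du,$$
where $du$ is the invariant probability measure. If $\Omega'$ is stable under $U(\bO)$, the
integrand is constant by the first step. As $O(\cK)$ is closed and discrete, $\rho$ is an
invariant Radon measure on the homogeneous space $O(\bA)$. Hence it is a multiple of $\vol$.

To find the multiple, build a Borel set digit by digit, taking in every fibre a translate of a
fundamental domain for the rational points in the adelic points of $\Theta_{v,j}$.
The fibres of $u\,O(\cK)$ are cosets of the rational points of $\Theta_{v,j}$, so this set meets
each $u\,O(\cK)$ exactly once. By Riemann--Roch its volume is
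$\prod q^{-\chi(\Theta_{v,j})}$.
\end{proof}

\subsection{Factorization over the tree}

Fix $v$ and write $\mu=\mu^v$. For a closed point $P\in E_v$ define a function $f_P$ on $L(F)$
as follows.
\begin{itemize}
\item If $P$ is not special, $f_P=f_\mu$.
\item If $P=E_v\cap E_w$, then $f_P$ is the indicator function of those $d$ for which each $d_r$
has type $(\mu^w_j)_{\mu_j=r}$.
\item If $P$ belongs to a leg, $f_P$ is the indicator function of $L(\fo)$.
\end{itemize}
Put $\tau_r=\sum_i\max\{\mu_i-r,0\}$ and
$\theta(\sigma)=\sum_r\tau_r(\deg W_r-\deg V_r)$. The {\it vertex sum\/} is
$$\Sigma_v\;=\;\sum_\sigma q^{\theta(\sigma)}\prod_{P\in E_v}f_P(\sigma),$$
taken over all leading terms of type $\mu$ along $E_v$.

\begin{proposition}\label{prop-factor}
The measure of $\Omega(\Pi)$ is
$$q^{-\sum_{i,j}\chi(\cO_{D_{i\wedge j}+E})}\;\prod_v\Sigma_v\;\Big/
  \prod_{\text{\rm edges }vw}\ell(\mu^v+\mu^w).$$
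\end{proposition}

\begin{proof}
Consider a node $P=E_v\cap E_w$, with equations $y$ for $E_v$ and $y'$ for $E_w$, and put
$T=\diag(t_j)$. The algebra $\{(a,b)\;|\;aT=Tb\}$ is a free direct summand of $M_n(S_P)^2$, with
coordinates $a_{ij}$ $(i\leq j)$ and $b_{ij}$ $(i>j)$. For a factor ring $\Lambda$ of $S_P$, let
$H(\Lambda)$ be the unit group of its base change, and put $Q(\Lambda)=G(\Lambda)/H(\Lambda)$.
The $U(S_P)$-orbits of matrices equivalent to $T$ are parametrized by
$$Q(S_P/yy')\;=\;Q(S_P/y)\times_{Q(\Fq)}Q(S_P/y').$$
This equality holds because it holds for $G$ and $H$, and all their reduction maps are onto.
Since the algebra is a direct summand, $H(S_P/y)$ is the full stabilizer in $G(S_P/y)$ of the
leading term of $T$ along $E_v$. So $Q(S_P/y)$ is the set of local leading terms with $f_P=1$,
and similarly for $w$. Also $\#Q(\Fq)=\ell(\mu^v+\mu^w)$.

Hence the matrices which are diagonal at $P$ and have leading terms $\sigma_v,\sigma_w$ form one
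$U(S_P)$-orbit if $f_P(\sigma_v)=f_P(\sigma_w)=1$ and the images in $Q(\Fq)$ agree.
Otherwise there are none. For $\alpha\leq k_v$ and $\beta\leq k_w$, the ideal
$(y^\alpha y'^\beta)$ of $\widehat\cO_{Y,P}$ has index $q^{k_vk_w-\alpha\beta}$ in
$(y^\alpha)/(y^{k_v})\times(y'^\beta)/(y'^{k_w})$, as the quotient is
$(y^\alpha,y'^\beta)/(y^{k_v},y'^{k_w})$. By Lemma~\ref{lem-pivot} the orbit therefore has volume
$q^{-e_{vw}}$, where
$$e_{vw}\;=\;n^2k_vk_w-\sum_{i,j}(\mu^v_{i\wedge j}+1)(\mu^w_{i\wedge j}+1).$$

Apply Lemma~\ref{lem-count} to the set of integral adelic matrices which are diagonal at the
special points, and divide by $\#M_n(S/\fm^k)$. For a family $(\sigma_v)$ which agrees at all
nodes, the matrices in $\Omega(\Pi)$ with these leading terms have measure
$q^{c}\prod_{v,P}f_P(\sigma_v)$, where
$$c\;=\;-n^2\chi(\cO_Y)+\sum_{v,j}\chi(\Theta_{v,j})-\sum_{vw}e_{vw}.$$
At a vertex put $m_j=\#\{i:\mu_i\geq j\}$. The quotient of $M_n(\cO(jb_v))$ by $\Theta_{v,j}$
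is $\mathcal Hom(V^{\geq j},\cO^n/W_{\leq j-1})(jb_v)$, so
$$\chi(\Theta_{v,j})\;=\;(n^2-m_j^2)(1+jb_v)-m_j\sum_{r\geq j}(\deg W_r-\deg V_r).$$
We have $m_1+\cdots+m_r=|\mu|-\tau_r$ and $\sum\deg W_r=\sum\deg V_r=0$. So the last terms,
with their signs, add up to $\theta(\sigma_v)$. For every effective divisor,
$$\chi(\cO_{\sum\alpha_vE_v})\;=\;\sum_v\sum_{0\leq j<\alpha_v}(1+jb_v)-\sum_{vw}\alpha_v\alpha_w.$$
Using this for $Y$ and for the $D_{i\wedge j}+E$, we obtain
$c=\sum_v\theta(\sigma_v)-\sum_{i,j}\chi(\cO_{D_{i\wedge j}+E})$.

It remains to sum over the families $(\sigma_v)$. The summands of $\Sigma_v$ are invariant under
$G(\Fq)$, which is transitive on each $Q(\Fq)$. So prescribing the image of $\sigma_v$ at one
node divides $\Sigma_v$ by $\#Q(\Fq)$. Removing the leaves of the tree one at a time gives the
formula.
\end{proof}

\section{The vertex sum}\label{sec-vertex}

We fix a vertex, with label $\mu$ and index $b$. The functions $f_P$ act as Hecke operators on
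bundles over the projective line. We compute their eigenvalues and then evaluate $\Sigma_v$.

\subsection{The Satake transform}

Let $P$ have degree $e$. For a non-negative function $f$ on $L(F)$ which is bi-invariant under
$L(\fo)$, put
$$\cS f\;=\;\sum_{d\in L(F)/L(\fo)}f(d)\prod_j(q^{j-n}z_j)^{e\val(d_{jj})},$$
where the representatives $d$ are upper triangular. For $e=1$, the indicator function of the
double coset of type $\lambda$ has transform $q^{-\|\lambda\|}P^\mu_\lambda(z;q^{-1})$
\cite[V, (3.3)]{mac}.

Let $\cN$ be the unipotent radical of a parabolic subgroup with Levi factor $L$, and let
$\omega_\cN(d)$ be the modulus of conjugation by $d$ on $\cN$. Suppose that $\phi\geq0$ is a
function on $\cN\backslash\GL_n(F)/\GL_n(\fo)$ which is also left invariant under $L(\fo)$.
By its {\it transform\/} we mean the usual Satake transform of
$\phi|_L\cdot\omega_\cN^{-1/2}|\det|^{(n-1)/2}$, in the variables $z_j^e$.
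For the block lower triangular radical $\cN_\mu$ this is $\cS(\phi|_L)$.
We need two standard facts about
$\phi'(a)=\int_{(\cN\cap\cN')\backslash\cN'}\phi(ua)\,du$.
\begin{itemize}
\item[(S1)] If $\cN'\supset\cN$ is the radical of a smaller parabolic subgroup, then $\phi'$ has
the same transform as $\phi$.
\item[(S2)] If $\cN'$ has the same Levi factor as $\cN$, then the transform is multiplied by
$(1-(q^{-1}z_i/z_j)^e)/(1-(z_i/z_j)^e)$ for each position $(i,j)$ which occurs in $\cN'$ but not
in $\cN$.
\end{itemize}
The first is the transitivity of the Satake transform. The second is the Gindikin--Karpelevich
formula \cite[Theorem~3.1]{cass}; we use it only with $i<j$.

\subsection{The transform of the local volume}

\begin{proposition}\label{prop-local}
The function $\hat f_\mu(d)=f_\mu(d)\prod_r|\det d_r|^{-\tau_r}$ satisfies
$$\cS\hat f_\mu\;=\;\prod_j\frac1{1-z_j^e}\;\prod_{\mu_i<\mu_j}
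  \left(\frac{1-(q^{-1}z_i/z_j)^e}{1-(z_i/z_j)^e}\right)^{\!\mu_j-\mu_i-1}.$$
\end{proposition}

\begin{proof}
We use induction over all partitions, allowing zero parts.
For $\mu=0$ we have the indicator function of $M_n(\fo)$, and the formula counts Hermite normal
forms. Otherwise put $\mu^-_j=\max\{\mu_j-1,0\}$, and mark the data of $\mu^-$ with a minus sign.
Extend $\hat f_{\mu^-}$ to a function $\phi$ on $\cN_{\mu^-}\backslash\GL_n(F)/\GL_n(\fo)$.
For an $n_0\times(n-n_0)$-matrix $\xi$ over $F$ let
$u_\xi=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$. We claim that
\begin{equation}\label{eq-rec}
\hat f_\mu(d)\;=\;\int\phi(d\,u_\xi)\,d\xi.
\end{equation}
We may assume that $d$ is diagonal. We use the same letters for lifts to $B$.
Let $O$ and $O^-$ be the orbits of $dy^\mu$ and $dy^{\mu^-}$.

Divide the last $n-n_0$ columns of the matrices in $O$ by $y$. This does not affect integrality,
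and it divides the pivot coordinates in these columns by $y$.
(For large $k$, the last digit of the other columns is free and may be dropped.)
The new coordinates range over the same sets as those of $O^-$, except that the upper right
$n_0\times(n-n_0)$-block has an arbitrary residue. We write this residue as $d_0\xi$.
Right multiplication by $u_\xi$ translates this block by a matrix with residue $d_0\xi$ which
depends only on the other coordinates, and it fixes those.
Thus $O$ is cut into the slices $O^-u_\xi$. Its measure is $|\det d_0|^{n-n_0}d\xi$ times the
measure transported from $O^-$.

Write $u_\xi=a\kappa$ with $\kappa\in\GL_n(\fo)$ and $a$ block lower triangular for $\mu^-$.
Let $a_L=(a_r)$ be the block diagonal part of $a$. The slice $O^-u_\xi$ is itself an orbit.
For its own measure, the integral points have volume $f_{\mu^-}(da_L)$.
To compare the two measures, note that $\kappa$ preserves all normalizations, while $a$ acts on
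$$M_n(F)/\Theta^-_j\;=\;\Hom(V^{\geq j},F^n/W_{\leq j-1})$$
with modulus $\prod_{r\geq j}|\det a_r|^{m^-_j}$. Since $|\det a|=1$, the product over $j$ of its
moduli on the $\Theta^-_j$ is $\prod_r|\det a_r|^{\tau^-_r}$. Therefore
$$f_\mu(d)\;=\;|\det d_0|^{n-n_0}\int f_{\mu^-}(da_L)\prod_r|\det a_r|^{-\tau^-_r}\,d\xi.$$
This is (\ref{eq-rec}), because $\tau_0=\tau^-_0+n-n_0$ and $\tau_r=\tau^-_{r-1}$ for $r\geq1$.

Now form $\phi'(a)=\int\phi(u_\xi a)\,d\xi$. Integrate first over the columns $j$ of $\xi$ with
$\mu_j=1$ and use (S1). Then integrate over those with $\mu_j\geq2$ and use (S2).
The transform acquires one factor for each pair with $\mu_i=0$ and $\mu_j\geq2$.
The final radical $\cN'$ arises from $\cN_\mu$ by replacing the first $n_0$ columns by the group
of the $u_\xi$. If $\omega(d)$ is the modulus of conjugation on this group, then
$\omega_{\cN'}=\omega_{\cN_\mu}\omega^2$, and $\phi'(d)=\omega(d)\hat f_\mu(d)$ by
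(\ref{eq-rec}). So $\phi'$ has transform $\cS\hat f_\mu$, which completes the induction.
\end{proof}

\subsection{Bundles on the projective line}

Consider families $W=(W_r)$ of bundles on $\mathbb P^1_{\Fq}$ of ranks $n_r$. Each is isomorphic to
$\cO(-\lambda)=\bigoplus_j\cO(-\lambda_j)$ for a unique $\lambda\in\mathbb Z^n$ which is weakly
increasing on the blocks. Complete flags of subbundles in all the $W_r$ have $n$ subquotients
$\mathcal L_1,\ldots,\mathcal L_n$, numbered from the bottom within each block. Summing over
these flags, put
$$\cE(W)\;=\;\sum\;\prod_j(q^{j-n}z_j)^{-\deg\mathcal L_j}.$$
Let $[k]!$ be the number of complete flags in $\Fq^k$. Let $v_\lambda$ be the product of the $[k]!$,
where $k$ runs over the multiplicities of the entries of $\lambda$ within the blocks.

The Hall--Littlewood polynomials satisfy the orthogonality relations
\begin{equation}\label{eq-orth}
\begin{split}
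[z^\kappa]\;P^\mu_\lambda(z;q)\,\Delta_\mu&\;=\;\delta_{\lambda\kappa},\\
[z^0]\;P^\mu_\lambda(z;q)\,P^\mu_\kappa(z^{-1};q)\,\Delta_\mu&\;=\;
 \delta_{\lambda\kappa}\,v_0/v_\lambda,
\end{split}
\end{equation}
where $\lambda$ and $\kappa$ are weakly increasing on the blocks; see \cite[\S10]{mac2}.
These are identities of polynomials in $q$. The next lemma is known \cite{kap1,kap2};
we include a proof for our normalization.

\begin{lemma}\label{lem-eis}
We have $\cE(\cO(-\lambda))=q^{-\|\lambda\|}\,v_\lambda\,P^\mu_\lambda(z;q)\,\Delta_\mu$.
In particular, the sum over all complete flags in $\cO^n$ is $[n]!\,\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha\leq\beta$. The line subbundles of $\cO(-\alpha)\oplus\cO(-\beta)$ are the following:
one of degree $-\alpha$, another $q^{\beta-\alpha+1}$ of degree $-\beta$, and
$(q^2-1)q^{\beta-\alpha+2k-1}$ of degree $-\beta-k$ for each $k\geq1$. So in rank two the sum is
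$$q^{-\alpha}\,\frac{1-z_1/z_2}{1-qz_1/z_2}
 \left(z_1^\alpha z_2^\beta\,\frac{z_2-qz_1}{z_2-z_1}
      +z_2^\alpha z_1^\beta\,\frac{z_1-qz_2}{z_1-z_2}\right).$$
In general, summing first over one step of a flag shows that $\cE(W)/\Delta_\mu$ is invariant under
each adjacent transposition within a block. It is also homogeneous in each block, and the partial
sums of its exponents are bounded below. So it is a Laurent polynomial, symmetric in each block.
A flag whose subquotients have weakly decreasing degrees splits. Hence for $\kappa$ weakly increasing
on the blocks, $[z^\kappa]\,\cE(\cO(-\lambda))=\delta_{\lambda\kappa}\,q^{-\|\lambda\|}v_\lambda$.
Now use the first relation in (\ref{eq-orth}).
\end{proof}

\begin{proposition}\label{prop-vertex}
We have $\Sigma_v=\ell(\mu)\,h_v\,q^{\sum_j(\tau_{\mu_j}-n+j)\,D_j\cdot E_v}$.
\end{proposition}

\begin{proof}
The divisor of $\det d_r$ has degree $\deg W_r-\deg V_r+rbn_r$. So with
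$\hat f_P=f_P\prod_r|\det d_r|_P^{-\tau_r}$,
$$\Sigma_v\;=\;q^{-b\sum_j\mu_j\tau_{\mu_j}}\,\widehat\Sigma,\qquad
  \widehat\Sigma\;=\;\sum_\sigma\prod_P\hat f_P(\sigma).$$
To choose $\sigma$, first choose the flag $W_{\leq\bullet}$ and the images $d_r(V_r)$, which are
lattices in the generic fibres of the $W_r(rb)$. These choices determine the summand.
Let $\alpha(V)$ be their total weight when the family of images is isomorphic to $V$.
Let $\beta(V)$ be the number of flags $V^{\geq\bullet}$ in $\cO^n$ with subquotients isomorphic to $V$.
Then $\widehat\Sigma=\sum_V\alpha(V)\,\beta(V)\,\#\Aut V$.

A bundle and a lattice in its generic fibre have the same complete flags. The degrees of the
subquotients differ by the local valuations which appear in the definition of $\cS$.
Moreover, complete flags in the $W_r$ combine to a complete flag in $\cO^n$, and so do complete
flags in the duals $V_r^*$. By Lemma~\ref{lem-eis},
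\begin{align*}
\sum_V\alpha(V)\,\cE(V)&\;=\;[n]!\,\Delta\;q^{b\|\mu\|}z^{-b\mu}\prod_P\cS\hat f_P,\\
\sum_V\beta(V)\,\cE(V^*)&\;=\;[n]!\,\Delta.
\end{align*}
The product over $P$ converges formally by Proposition~\ref{prop-local}.
The sums on the left converge formally as well, since all terms are non-negative and
$\cE(\cO(-\lambda))$ has lowest term $z^\lambda$.

For $V=\cO(-\lambda)$ we have
$\#\Aut V=\#L(\Fq)\,(v_\lambda/v_0)\,q^{\sum(\lambda_j-\lambda_i)}$, where the sum is over the
pairs $i<j$ in a common block. So Lemma~\ref{lem-eis} and (\ref{eq-orth}) show that
$[z^0]\,\cE(V)\cE(V'^*)/\Delta_\mu$ equals $v_0^2\,\#\Aut V/\#L(\Fq)$ if $V\cong V'$, and zero
otherwise. Multiply the two displayed identities. Since
$\ell(\mu)=\#L(\Fq)\,([n]!/v_0)^2$, we get
$$\widehat\Sigma\;=\;\ell(\mu)\,q^{b\|\mu\|}\;[z^{b\mu}]\;
   \frac{\Delta^2}{\Delta_\mu}\prod_P\cS\hat f_P.$$

The function $\zeta$ is the zeta function of $\mathbb P^1$ with $s_v$ rational points removed.
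So by Proposition~\ref{prop-local}, the non-special points contribute the $\zeta$-factors in $h_v$.
A leg contributes $1$. The node with $E_w$ contributes
$q^{\sum_j\mu^w_j\tau_{\mu_j}-\|\mu^w\|}P^\mu_{\mu^w}(z;q^{-1})$.
The claim follows as $D_j\cdot E_v=\sum_{w\sim v}\mu^w_j-b\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-volume}]
We collect the powers of $q$ in Propositions~\ref{prop-factor} and~\ref{prop-vertex}.
Let $K$ be the canonical class, so $K\cdot E_v=b_v-2$, and put $D=\sum_jD_j$.
By adjunction, the exponent in Proposition~\ref{prop-factor} is
$$-\sum_j(2n-2j+1)\Big(1-D_j\cdot E-\tfrac12\,D_j\cdot(D_j+K)\Big).$$
Since $\tau_{\mu_j}=\sum_{i>j}(\mu_i-\mu_j)$, the exponents in Proposition~\ref{prop-vertex} add up to
$$\sum_{j<i}D_j\cdot(D_i-D_j)-\sum_j(n-j)\,D_j\cdot E.$$
The total is $-n^2+\frac12D\cdot(D+K)+D\cdot E+\sum_j(n-j)\,D_j\cdot(K+E)$.
Now $(K+E)\cdot E_v$ is the number of neighbours of $v$ minus two. So the total equals
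\begin{multline*}
-n^2-\sum_v\Big(|\mu^v|+2\|\mu^v\|+b_v\binom{|\mu^v|+1}2\Big)\\
 +\sum_{vw}\big(|\mu^v|\,|\mu^w|+|\mu^v+\mu^w|+\|\mu^v+\mu^w\|\big).
\end{multline*}
The remaining factor is $\prod_v\ell(\mu^v)h_v/\prod_{vw}\ell(\mu^v+\mu^w)$.
A tree has one more vertex than edges, so (\ref{eq-aut}) and (\ref{eq-ell}) turn the product into
$\varphi_n^2\wt(\Pi)$.
\end{proof}

\section{Cokernels}\label{sec-cokernels}

\subsection{The distribution}

We have $\Cok g_i(A)\cong\Cok(x-A)\otimes_SR_i$, where $x-A$ is regarded as a matrix over $S$.
The next lemma replaces it by a Haar random matrix. It is a form of the linearization used in
\cite{lee1,ch2}.

\begin{lemma}\label{lem-linear}
Fix $\bar A\in M_N(\Fq)$ whose nilpotent part has Jordan type $\lambda$, with $n$ positive parts.
Let $A$ be a Haar random lift. Then the $S$-module $\Cok(x-A)$ is distributed as $\Cok\Phi$, where
$\Phi\in M_n(S)$ is Haar random, conditioned to have type $\lambda$ modulo $\pi$.
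\end{lemma}

\begin{proof}
Write $A=A_0+\sum_{r\geq1}\pi^rA_r$, and put $u=1+\sum_{r\geq1}\pi^ru_r$, with independent Haar
random $A_r\in M_N(R)$ and $u_r\in M_N(S)$. Modulo $\pi^{r+1}$, the matrix $\Psi=u(x-A)$ is a function
of the terms of index less than $r$, plus $\pi^r(u_r(x-A_0)-A_r)$.
By division with remainder, the continuous homomorphism $(u',A')\mapsto u'(x-\bar A)-A'$ has dense
image in $M_N(S/\pi)$. By compactness it is onto. So each digit of $\Psi$ is uniform given the earlier
ones, and $\Psi$ is a Haar random lift of $x-\bar A$.

Let $\bar\Phi\in M_n(S/\pi)$ be any matrix of type $\lambda$. After multiplying by fixed invertible
matrices, $\Psi$ is a Haar random lift of $1_{N-n}\oplus\bar\Phi$. Its Schur complement is a Haar
random lift of $\bar\Phi$ and has the same cokernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-law}]
By the Fitting decomposition and the orbit formula, the nilpotent part of $\bar A$ has type $\nu^0$
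with probability $\varphi_N/\aut(\nu^0)$ if $|\nu^0|\leq N$. A Haar random $\Phi\in M_n(S)$ has type
$\nu^0$ modulo $\pi$ with probability $\varphi_n^2/\aut(\nu^0)$ \cite{fw}.
By Lemma~\ref{lem-linear}, the probability in question is therefore $\varphi_N/\varphi_n^2$ times the
measure of the set of those $\Phi$ which have type $\nu^i$ modulo $g_i$ for $i\geq1$, and some type
$\nu^0$ with $|\nu^0|\leq N$ modulo $\pi$.
As $N\to\infty$, the last condition becomes $\det\Phi\notin\pi S$, which holds almost surely.
Now apply Proposition~\ref{prop-strata}, Theorem~\ref{thm-volume} and Lemma~\ref{lem-finite},
with and without the leg $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-poly}]
The formula is a rational function of $q$ which depends only on the listed data. It is the quotient
of an element of $\mathbb Z[q,q^{-1}]$ by a product of cyclotomic polynomials.
Replacing $R$ by its unramified extensions, we see that its value at each $q^e$ is the measure of a
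compact open set. So this value lies in $\mathbb Z[1/q]\cap[0,1]$.
The denominator is monic and its values are prime to $q$, so it divides the numerator.
Being bounded, the quotient involves no positive power of $q$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm-support}]
If $\Phi\in\Omega(\Pi)$, then $\det\Phi$ gives a section of a line bundle of degree $|\delta^v|$ on
$E_v$ which has no zero at the special points. This is impossible if $v$ is exceptional.

Suppose that $v$ is not exceptional. We show that $\Sigma_v>0$.
There is an effective divisor $\mathfrak d$ on $E_v$ of degree $|\delta^v|$ which avoids the special
points: take zero or a single closed point. Every monomial in $z_1/z_2,\ldots,z_{n-1}/z_n$ occurs in
$\Delta$. So by (i) and Lemma~\ref{lem-eis}, there is a complete flag in $\cO^n$ whose subquotients have
degrees
$$-\delta^v_1,\;\ldots,\;-\delta^v_{n-1},\;-\delta^v_n+|\delta^v|.$$
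Coarsen it to a flag $W_{\leq\bullet}$. For $j$ in the block $r$, let $\mathcal F_j\subset W_r(rb_v)$
be the subbundle induced by its $j$-th step. Put
$\mathfrak d_j=\sum_{w\sim v}\mu^w_j\,(E_v\cap E_w)$, and add $\mathfrak d$ to this divisor when $j=n$.
The $\mathfrak d_j$ increase with $j$. Hence the subsheaf
$$V'_r\;=\;\sum_{\mu^v_j=r}\mathcal F_j(-\mathfrak d_j)\;\subset\;W_r(rb_v)$$
has the prescribed elementary divisors at all special points. Its subquotients have degree zero,
so it is a trivial bundle. Take a constant flag $V^{\geq\bullet}$ and isomorphisms $d_r:V_r\to V'_r$.
The $d_r$ are integral everywhere, so this leading term contributes a positive amount to $\Sigma_v$.

The first claim now follows from Proposition~\ref{prop-factor} and Theorem~\ref{thm-volume}.
The matrices $A$ with given finite cokernels form an open set, which is non-empty if and only if it has
positive measure. Also, by the proof of Theorem~\ref{thm-law}, the sum for finite $N$ increases to the
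sum in the limit. This gives the other two claims.
\end{proof}

\subsection{Remarks}\label{sub-remarks}

\begin{enumerate}
\item {\it Arbitrary reductions.} In general, each $g_i$ reduces to a power of an irreducible
polynomial $\bar g$. The completion of $R[x]$ at the corresponding maximal ideal is a power series
ring over the unramified extension of $R$ of degree $\deg\bar g$. There $g_i$ is, up to a unit,
linear or Eisenstein. The proof of Lemma~\ref{lem-linear} applies to the product of these rings.
So given the $\bar g$-primary Jordan types $\lambda^{\bar g}$ of $\bar A$, the families of cokernels for
different $\bar g$ are independent. Each has the conditional probabilities
$\aut(\lambda^{\bar g})\sum_\Pi\wt(\Pi)$, where $\Pi$ is framed with $\nu^0=\lambda^{\bar g}$ and $q$ is
replaced by $q^{\deg\bar g}$.

The law of the $\lambda^{\bar g}$ is given by the cycle index of $M_N(\Fq)$. As $N\to\infty$ they become
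independent, with probabilities $\varphi_\infty/\aut(\lambda^{\bar g})$; see \cite{fulman,ch1}.
So the limit distribution is the product over $\bar g$ of the limits in Theorem~\ref{thm-law}.
By taking primary components and direct sums, a tuple occurs if and only if its part for each
$\bar g$ does.

\item {\it Free summands.} A tuple of finitely generated modules comes from some $A$ if and only if it
comes from a square matrix $\Phi$ over $S$. Indeed, after adding a suitable scalar matrix
$x^kg_1\cdots g_m$ we have $\det\Phi\notin\pi S$, and then $\Cok\Phi$ is free of finite rank over $R$.
Put $c_i=\max\{1,\sum_{j\neq0,i}c_{ij}\}$. Adding multiples of $\prod_{j\neq0,i}g_j$ to $\Phi$, we can
change its elementary divisors of valuation at least $c_i$ on $C_i$ within this range, without changing
$\Phi$ on the other $C_j$, $j\geq1$. This interpolation argument appears in \cite[Section~2]{jl}.
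So one may replace each free summand of the $i$-th module by a cyclic one of length $c_i$, and then apply
Theorem~\ref{thm-support}. Together with (1), this settles all cases of \cite[Problem~1.6]{jl}.

\item For shifts which are distinct modulo $\pi^2$, an unframed tableau has $s_v\leq\max\{m,2\}\leq q$.
So there are no exceptional vertices, and the set of types which occur depends only on $m$.

\item For $R=\mathbb Z_p$, the limit law of the module $\Cok(g_1\cdots g_m)(A)$ is unchanged if the
entries of $A$ are merely independent and lie in each residue class with probability at most
$1-\epsilon$, for a fixed $\epsilon>0$ \cite{cy}. So the limit in Theorem~\ref{thm-law} also holds for
such matrices.
\end{enumerate}

\subsection{Examples}\label{sub-examples}

(1) For one shift and $\nu^1=(1,2)$ there are three unframed tableaux. Each is a path from the original
vertex to the leg. We write the index of a vertex as a subscript.
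$$\begin{array}{l|l|c}
\Pi & h_v & \aut(\nu^1)\wt(\Pi)\\[.5ex]\hline
(1,2)_1\rule{0pt}{2.6ex} & q^3(2q-1) & (2q-1)/q^3\\[.5ex]
(1,1)_2\,\text{---}\,(1,2)_1 & q(q+1),\;q-1 & (q-1)/q\\[.5ex]
(1,1)_3\,\text{---}\,(2,4)_1\,\text{---}\,(1,2)_2 & q-q^{-1},\;q-1,\;1 & (q-1)^2/q^3
\end{array}$$
The last column has sum one, in agreement with the limit $\varphi_\infty/\aut(\nu^1)$ of \cite{fw}.

\smallskip
(2) Take $m$ shifts which are distinct modulo $\pi^2$, and let all $\nu^i$ equal $(1,r)$, where
$2\leq r<m$. A non-zero form of degree at most $r$ cannot vanish at $m$ points. So $\det\Phi$ has order
$r+1$, and only the tableau with one vertex occurs. Write
$(1-u)^{m-1}/(1-qu)=\sum\zeta_ku^k$. The limit probability that all $m$ cokernels are isomorphic to
$R/\pi\oplus R/\pi^r$ is
$$\frac{\varphi_\infty\,q^{-\binom{r+2}2}}{\aut(1,r)}
 \Big(\zeta_1\zeta_r+(q-1)\big(2+(r-2)\,\zeta_1/q\big)\,\zeta_{r+1}\Big).$$

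\smallskip
(3) Let $R=\mathbb Z_p$, with shifts as in (2) and $a_1=0$. Let $d_{r,i}$ be the number of parts of
$\nu^i$ equal to $r$. Among the inequalities in \cite[Conjecture~1.9]{jl} is
$$d_{1,2}+(m-2)(d_{1,1}+d_{2,1})\;\leq\;\sum_i(d_{1,i}+d_{2,i}).$$
Consider the tableau $(1,3)_2\,\text{---}\,(2,2)_1$, in which the second vertex carries the leg $1$ and the
first carries all other legs. Its vectors $\delta^v$ are $(0,4)$ and $(1,-1)$. So the types $\nu^1=(2,2)$,
$\nu^2=\cdots=\nu^m=(1,3)$ occur. For them the inequality reads $2m-3\leq m+1$, which is false for
$m\geq5$.

An explicit matrix is given by
$$Ae_1=p^2e_2,\quad Ae_2=e_3,\quad Ae_3=e_4,\quad Ae_4=e_5,\quad Ae_5=p^2e_1.$$
The group $\Cok(A-a)$ has generators $e_1,e_2$ and relations $ae_1=p^2e_2$, $a^4e_2=p^2e_1$.
Its type is $(2,2)$ for $a=0$, and $(1,3)$ when $a$ has valuation one.

\end{document}
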